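# Overhead Performance Tradeoffs with Unlimited Interaction: The Fundamental Limit for Arg Max

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resource controller must select the best of $N$ users with independent, identically distributed utilities. The users may use block codes and any number of rounds of interaction. We determine the minimum sum-rate up to an additive error that vanishes as $N$ grows, uniformly over all source distributions and distortion levels. The limit is given by an optimization over a single user's test channel, and is attained by a race of randomized timers followed by one challenge. For lossless selection from any continuous source, it equals $\ln N+\ln\ln N+1+o(1)$ nats. For uniform sources we obtain the tradeoff in closed form in each of its three regimes.

## I. Introduction

Each of $N$ users observes a sequence of nonnegative utilities, i.i.d. across users and time. For each position in the sequence, a chief estimating officer (CEO) must name a user whose utility is largest, or nearly so. We ask how much information the users must send.

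**Example 1 (OFDMA scheduling).** A base station with a rateless physical layer only needs to know whom to schedule on each subband. The rate is the feedback overhead, and the distortion is the lost throughput.

**Example 2 (Auctions).** A seller wants each item to go to the buyer who values it most. The distortion is the lost welfare.

Ren, Boyle, Ku, Weber and Walsh [1] showed that lossless one-way coding of the arg max saves at most two bits over forwarding the observations, while either distortion or interaction saves much more. They had no converse for the interactive problem, and proposed combining distortion with interaction as future work.

We find the limit $R_N(D)$ of this combined problem. Theorem 1 shows that, for every source and every distortion $D$, it is within $O((\ln\ln N)^2/\sqrt{\ln N})$ of a single-user expression. For Uniform$(0,1)$ sources, the running example of [1], this yields

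$$
R_N(D)=o(1)+\begin{cases}
\ln\dfrac1{eD}, & \dfrac1N\ll D\ll1,\\[2mm]
\dfrac12\ln\dfrac{eN}{4\pi D}, & \dfrac1{N\ln^2N}\ll D\ll\dfrac1N,\\[2mm]
\ln N+\ln\ln N+1, & D\ll\dfrac1{N\ln^2N}.
\end{cases}\tag{1}
$$

The last line is also the lossless rate of every continuous source. An encoder that saw all the utilities would need $\ln N$, so decentralization costs $\ln\ln N+1+o(1)$ nats.

Section II reviews earlier work and Section III specifies the model. Section IV gives the achievable scheme and the main theorem, Section V the converse, and Section VI the scaling laws. The two longest proofs are in the Appendix.

## II. Related Work

### A. Related Work: Interactive Limits

Interactive source coding goes back to Kaspi [2]. For independent sources in a collocated network, Ma, Ishwar and Gupta [3] expressed the sum-rate using one auxiliary variable per message. Ma and Ishwar [4] characterized the infinite-message limit through a functional on all product distributions.

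Torabi, Ren and Walsh [5] evaluated that limit numerically for extremization, and Torabi and Walsh [6] studied the lossy rate region. Boyle et al. [7] optimized interactive scalar quantizers by dynamic programming. To our knowledge, no earlier work evaluates the arg max limit for many users and general sources, or shows that it can exceed $\ln N$ by an unbounded amount.

### B. Related Work: Selection Protocols

Timer-based selection appears in [8], [9], and selection by splitting in [10]. Ramaiyan [11] related the delay of splitting to the entropy of a separating threshold. Vaishampayan [12] showed that four bits are optimal for a single interactive comparison of two uniform variables.

Exponential "buzzers" minimize the information cost of AND for two players [13], and for more players under certain distributions [14]. Our scheme builds on these timers and buzzers. Our converse uses the observation of Braverman and Oshman [15] that singling out one of $N$ players costs about $\ln N$, and the splitting of messages into weaker signals [16].

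## III. Model Specification

Logarithms are natural, $L=\ln N$, and $N$ exceeds an absolute constant. Constants in $O(\cdot)$ are absolute. We write $\mathsf D$ for relative entropy, $h$ for differential entropy and $h_2$ for binary entropy.

The utilities have finite mean. Write $X_i=g(U_i)$, where $g$ is nonincreasing and the *ranks* $\mathbf U=(U_1,\dots,U_N)$ are i.i.d. with the uniform law $P$ on $[0,N]$. A user can generate its rank from its utility and private randomness. Small ranks are good, and $U_*=\min_iU_i$ has density
$$w(u)=(1-u/N)^{N-1}.$$

### A. Distortion Measure

As in [1], selecting user $J$ incurs distortion $\max_iX_i-X_J$. Its mean is
$$
\int\mathcal E(u)\,(-dg(u)),\qquad \mathcal E(u)=\mathbb P(U_*\le u<U_J).\tag{2}
$$
We call $\mathcal E$ the *error profile*. It is 1-Lipschitz, because $U_*$ and $U_J$ both have densities at most 1.

### B. Interactive Codes

Users encode blocks of observations and take finitely many turns sending prefix-free messages. Each message may depend on common randomness and on all earlier messages. This is the collocated network of [3]. Equivalently, the CEO echoes the messages and only the uplink is charged, as in [7]. Our lower bounds remain valid when the downlink is also charged, as in [1].

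Let $R_N(D)$ be the infimum of the expected sum-rate per sample at mean distortion at most $D$. Put $R_N(0)=\lim_{D\downarrow0}R_N(D)$.

A *protocol* is a finite tree for a single sample. At each node one user sends a randomized bit depending on its rank. The transcript $\Pi$ determines the winner $J$. At every node the likelihood factors over users, so the ranks are conditionally independent, with posteriors $Q_i$. In particular,
$$
I(\mathbf U;\Pi)=\mathbb E\sum_i\mathsf D(Q_i\|P).\tag{3}
$$

The following is the standard single-letter characterization (cf. [3], [6]).

**Lemma 1.** For $D>0$, $R_N(D)$ is the infimum of $I(\mathbf U;\Pi)$ over protocols with distortion at most $D$.

*Proof.* The infimum is convex by time sharing and finite by quantization, hence continuous for $D>0$. Public randomness therefore does not change it. By truncation, neither do countable trees that terminate almost surely.

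The rate of a block code is at least the average, over samples, of the information that its transcript carries about that sample. For each sample the code is a protocol, with the other samples acting as private randomness. This proves the lower bound.

With common randomness, any channel of mutual information $I$ bits can be simulated exactly using $I+\log_2(I+1)+5$ expected bits [17]. Apply this to each user's block of messages in each round, given the earlier messages, and let the block length grow. ∎

## IV. Achievable Scheme

**Definition 1.** A *race* is a joint law of $(W,U,T,V)$ in which $V\in[0,N]$ and, given $W$, both $U$ and $T$ are uniform on $[0,N]$. It is played as follows.

1. Given the public variable $W$ and its own rank, each user independently draws a timer $T_i$ and a threshold $V_i$.
2. The *leader* $B$, whose timer is smallest, announces $V_B$.
3. If another user has rank at most $V_B$, the leader is *challenged* and the best user wins. Otherwise the leader wins.

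The law of $(W,U_B,T_B,V_B)$ is the single-user law weighted by $Nw(T)$. In particular, $T_B$ has density $w$. Put $\Lambda=(W,T_B,V_B)$, and let $f_\Lambda$ be the law of $U_B$ given $\Lambda$. Suppressing $W$, define
$$
S_t(u)=\mathbb P(T>t\mid U=u),\qquad b_t(du)=\frac{S_t(u)\,du}{N-t},\qquad
\gamma_t(u)=1-(1-b_t[0,u])^{N-1}.
$$
Given $B$ and $\Lambda$, the other ranks are i.i.d. with law $b_{T_B}$ and independent of $U_B$. Their minimum has distribution function $\gamma_{T_B}$.

The *information*, challenge probability and error profile of the race are
$$
\begin{gathered}
I=\mathbb E\,\mathsf D(f_\Lambda\|b_{T_B}),\qquad \rho=\mathbb E\,\gamma_{T_B}(V_B),\\
\mathcal E(u)=\mathbb E\big[\mathbf 1\{U_B>u\}\,(\gamma_{T_B}(u)-\gamma_{T_B}(V_B))^+\big].
\end{gathered}\tag{4}
$$
All three are expectations over one user's variables. The *cost* of the race is $I+\rho L$. With $\delta=L^{-1/2}$, define
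$$
\Phi_N(D)=\inf\{I+\rho L:\ \text{races with distortion at most }D\text{ and }\rho\le2\delta\}.
$$

**Theorem 1.** There is an absolute constant $C$ such that, for every source and every $D>0$,
$$
|R_N(D)-\Phi_N(D)|\le C\,\frac{(\ln\ln N)^2}{\sqrt{\ln N}}.
$$

This follows from Lemma 1, equation (2), and Theorems 2 and 3 below. We first record some identities. Let $\varphi(x)=x\ln x-x+1$, and note that $0\le\varphi(x)\le(1-x)^2$.

**Lemma 2.** Every race satisfies
$$
I=\mathbb E\,\mathsf D(f_\Lambda\|P)+(N-1)\,\mathbb E\,\mathsf D(b_{T_B}\|P)=I(\mathbf U;B,T_B,V_B\mid W),\tag{5}
$$
$$
(N-1)\mathsf D(b_t\|P)\le\frac{N-1}{N-t}\int\varphi(S_t)\,du\le\frac{N-1}{N-t}\,t.\tag{6}
$$
The second summand in (5) is at most 1. The Lipschitz constant of $\gamma_{T_B}$ has mean at most 1.

We call the two summands in (5) the *leader term* and the *silent term*.

*Proof.* Inequality (6) follows from $(N-t)\ln\frac N{N-t}\le t=\int(1-S_t)$. The function $\gamma_t$ is $\frac{N-1}{N-t}$-Lipschitz. Both $\frac{N-1}{N-t}$ and $\frac{N-1}{N-t}t$ integrate to 1 against $w$.

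The second equality in (5) follows from conditional independence. Since $b_t\le\frac N{N-t}P$, an infinite leader term makes both sides of the first equality infinite. Otherwise $T$ has a density given $(W,U)$, and the two sides differ by
$$
\mathbb E\sum_j\ln\frac{db_{T_B}}{dP}(U_j)=\mathbb E\ln\prod_jS_{T_B}(U_j)-\mathbb E\ln(1-T_B/N)^N.
$$
Each argument of a logarithm on the right is a continuous survival function of $T_B$, conditional or unconditional, evaluated at $T_B$. Both are uniform on $[0,1]$, so the difference is zero. ∎

**Theorem 2.** A race with distortion at most $D$ gives
$$R_N(D)\le I+\rho L+h_2(\rho)+\rho(\ln L+O(1)).$$

*Proof.* Divide time into slots of length $1/n$. In each slot the users report whether their timers have expired. If the first nonempty slot contains one user, it sends its threshold, rounded up to a multiple of $1/n$. Otherwise, which has probability at most $1/n$, select any user. As $n\to\infty$, this stage has information at most $I+o(1)$. The challenge probability and distortion grow by at most $o(1)$.

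Given this stage, rescale the other ranks monotonically to be uniform on $[0,N-1]$. Sweep from 0 to the threshold in intervals of length $1/L$, with the users reporting membership, and stop at the first occupied interval.

The indicator of a challenge has entropy $h_2(\rho)+o(1)$. Given a challenge, the smallest rescaled rank has mean at most 1, so the index of its interval has entropy at most $\ln L+O(1)$. That interval contains at most $1+1/L$ users on average, so their identities have entropy at most $L+O(1)$.

These users are i.i.d. uniform on the interval. Repeated bisection finds the best of them and compares it with the leader in $O(1)$ expected bits. Lemma 1 and continuity finish the proof. ∎

## V. Converse

Fix the parameters
$$
\varepsilon=1/\lceil L^{13}\rceil,\qquad M=\varepsilon^{-3},\qquad \theta=\varepsilon^{14},
$$
and let $\psi(u)=\ln(N/\max(u,M))$. Note that $\int e^\psi\,dP\le1+L$.

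**Theorem 3.** For every protocol, with error profile $\mathcal E$ and winner $J$, there is a race with error profile at most $\mathcal E$ everywhere, $\rho\le2\delta$, and cost at most $I(\mathbf U;\Pi)+O(\delta\ln^2L)$. Its leader satisfies
$$
\mathbb P(U_B>M)\le2\,\mathbb P(U_J>M)+O(\varepsilon).\tag{7}
$$

The same race works for every utility function $g$. The proof uses three lemmas. The first removes small errors from a profile, which is what makes the result uniform in $g$ and $D$.

**Lemma 3.** Given a race with $I<\infty$, $\rho\le2\delta$ and profile $\mathcal E$, one can change its thresholds so that the profile is at most $(\mathcal E-L^{-11})^+$. This increases $\rho$ by $O(L^{-2})$ and $I$ by $O(\delta\ln L)$.

*Proof.* Let $\zeta=L^{-2}$ and $H=\{u:\mathcal E(u)\le L^{-9}\}$. Given $\Lambda$, write $\alpha(u)=f_\Lambda(u,N]$, $\gamma=\gamma_{T_B}$ and
$$\mathcal E_\Lambda(u)=\alpha(u)(\gamma(u)-\gamma(V_B))^+.$$
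Cover $[0,L]$ by at most $2L^3$ closed intervals of length $\zeta$. Let $H_0$ consist of the least point of $H$ in each interval that meets $H$. Let $u_0=\min(H\cap[L,N])$.

The leader raises a flag in any of three cases:

* $\alpha(U_B)\le\zeta$. This has probability $\zeta$.
* $\mathcal E_\Lambda(u)>\zeta^2$ for some $u\in H_0$. By Markov's inequality this has probability at most $2\zeta$.
* $U_B>u_0$. This occurs without a challenge with probability at most $\mathcal E(u_0)+e^{-L}\le\zeta$.

A flagged leader uses threshold $N$. Any other leader uses $\min(a+\zeta,N)$, where $a=\max\{u\le N:\gamma(u)\le\gamma(V_B)+\zeta\}$. By Lemma 2, $\rho$ grows by $O(\zeta)$. The information grows by at most the entropy of the flag, which is at most $h_2(\rho+4\zeta)$.

The new conditional profile is at most $(\alpha(u)-\zeta)^+(\gamma(u)-\gamma(V_B))^+\le(1-\zeta)\mathcal E_\Lambda(u)$. This suffices for $u\notin H$.

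An error at $u$ now requires an unflagged leader with $a+\zeta<u<U_B$. In that case $u<u_0$, and $\mathcal E_\Lambda>\zeta^2$ throughout $[u-\zeta,u]$. If $u\in H$, this interval contains a point of $H_0$, a contradiction. So the new profile vanishes on $H$. ∎

**Lemma 4.** For any selection rule $J$ with profile $\mathcal E$, even a centralized one, there is a race with $\rho=0$, profile at most $\mathcal E+O(\varepsilon)$, and cost at most $\mathbb E\psi(U_J)+O(\ln L)$.

*Proof.* Let $p=\mathbb P(U_J\le M)$ and choose $v$ with $\mathbb P(U_*\le v)=p$. Round $\min(v,M/2)$ down to a multiple $v'$ of $\varepsilon$. Then $p-O(\varepsilon)\le\mathbb P(U_*\le v')\le p$.

Draw $W$ from the law of $U_J$ given $U_J>M$. Partition $[0,N]$ into intervals of length $\varepsilon$ up to $v'$, followed by $(v',W]$ and $(W,N]$. Let $T$ be uniform on the interval containing $U$, and let $V=0$. The winner lies in the first occupied interval.

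For $u\le M$, its rank is at most $u$ with probability at least $\mathbb P(U_*\le\min(u,v'))-\varepsilon\ge\mathbb P(U_J\le u)-O(\varepsilon)$. For $u>M$, its rank exceeds $u$ with probability at most $(1-p)\mathbb P(W>u)+O(\varepsilon)$. This proves the profile bound.

The silent term is at most 1. The leader term is at most
$$p\ln(N/\varepsilon)+(1-p+O(\varepsilon))\,\mathbb E\ln(2N/W)+1,$$
where the last interval is bounded using $x^N\ln(1/x)\le1$. ∎

**Lemma 5.** Suppose a protocol with profile $\mathcal E$ satisfies $I(\mathbf U;\Pi)\le\mathbb E\psi(U_J)+O(\ln L)$. Then some race satisfies (7), has profile at most $\mathcal E+O(\varepsilon L)$, has $\rho\le\delta+O(\ln L/L)$, and costs at most $I(\mathbf U;\Pi)+O(\delta\ln^2L)$.

*Proof.* See Appendix A. ∎

The idea is to mark a user as soon as it has posterior probability $\theta$ of being near the top. Orthogonality of the posterior martingales shows that the marked users draw on a fixed supply of probability at each rank. The order in which a protocol marks users therefore defines a timer. Marking a second user who really is near the top costs about $L$, which pays for a challenge.

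*Proof of Theorem 3.* If the race of Lemma 4 costs at most $I(\mathbf U;\Pi)$, take it. It satisfies (7) because its leader always wins. Otherwise the hypothesis of Lemma 5 holds, and we take that race. In both cases apply Lemma 3, noting that $\varepsilon L\le L^{-12}$. ∎

## VI. Scaling Laws

**Theorem 4.** For every source without atoms,
$$R_N(0)=\ln N+\ln\ln N+1+o(1).$$
For Uniform$(0,1)$ sources, (1) holds along every sequence $D=D_N$ in the indicated ranges.

*Proof.* For the uniform source, a distortion of at most $D$ means $\mathbb E(U_J-U_*)\le\Delta:=ND$. Each upper bound comes from a race and Theorem 2.

*Lossless selection.* Let $T^\circ=U+Z$, where $Z$ is exponential with mean $1/L$. Let $V=\min(T^\circ,N)$, and obtain $T$ by increasing rescaling of $T^\circ$. Since $V\ge U$, the race never errs.

Given $T^\circ_B=t$, the law $f_\Lambda$ is $b=b_{T_B}$ conditioned on $[0,t]$. We have
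$$
\frac{1-e^{-Lt}}{LN}\le b[0,t]\le\frac1{L(N-T_B)}.
$$
The upper bound gives $\rho\le1/L$. As $T_B^\circ$ has density at most 1, the lower bound gives $I\le L+\ln L+\pi^2/(6L)$.

*The range $L^{-2}\ll\Delta\ll1$.* Let $V=0$, and let $T$ be $U+Z$ reflected into $[0,N]$, where $Z\sim\mathcal N(0,2\Delta)$. This kernel is symmetric, so given $T$, the rank is a reflected Gaussian centered at $T$. Since $T_B$ and $U_*$ have the same law,
$$
\mathbb E(U_B-U_*)=\mathbb E(U_B-T_B)\le\int_0^\infty2\,\mathbb E(Z-t)^+dt=\Delta.
$$
Reflection lowers the mean conditional entropy by at most the entropy of $\lfloor(T_B+Z)/N\rfloor$, for an independent $Z$, which is $o(1)$. Hence
$$I\le L+1-\tfrac12\ln(4\pi e\Delta)+o(1)=\tfrac12\ln\frac{eN}{4\pi D}+o(1).$$

*The range $1\ll\Delta\ll N$.* Let $V=0$. For $T\le\sqrt\Delta$, give $U$ the density on $[0,N]$ proportional to $e^{-u/\Delta}$, which is at most $2/\Delta$. Cut $[0,N]$ into blocks with lengths in $[\Delta,2\Delta]$. Let the remaining mass expire block by block, in increasing order, with $T$ independent of $U$ within each block.

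The second phase has probability at most $e^{-\sqrt\Delta}$. In it $U_B\le T_B+2\Delta$, and $f_\Lambda$ has density at most $2/\Delta$. Thus $\mathbb EU_B\le\Delta+o(1)$, which meets the distortion constraint because $\mathbb EU_*\to1$. The leader term is at most $\ln\frac N{e\Delta}+o(1)$. By (6) and $\varphi(x)\le(1-x)^2$, the silent term is $o(1)$.

Conversely, (3), convexity and the maximum-entropy bound give
$$I(\mathbf U;\Pi)\ge L-h(U_J)\ge L-\ln(e(\Delta+1)),$$
which matches in this range. The other converses are in Appendix B. ∎

**Corollary 1.** Let $R^c_N(D)$ be the rate-distortion function of one encoder that sees all the utilities. For every source and every $D$,
$$0\le R_N(D)-R^c_N(D)\le O(\ln\ln N).$$
For sources without atoms, the difference at $D=0$ is $\ln\ln N+1+o(1)$.

*Proof.* A central encoder can simulate any code. By convexity and the Donsker–Varadhan inequality, every selection rule has $I(\mathbf U;J)\ge\mathsf D(P_{U_J}\|P)\ge\mathbb E\psi(U_J)-\ln(1+L)$. Now apply Lemmas 4 and 3 and Theorem 2. Without atoms the arg max is unique and uniform, so $R_N^c(0)=\ln N$. ∎

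## VII. Conclusion

For many i.i.d. users, a timer race with one challenge attains the interactive overhead performance tradeoff to within a vanishing number of bits. Exponential delays are asymptotically optimal for lossless selection. For uniform sources, Gaussian delays are asymptotically optimal in the middle range of (1).

The result is asymptotic, and we have not optimized its constants. In the two transition windows of (1), Theorem 1 gives the limit only in variational form. Exact values for small $N$, sharp constants when the downlink is charged, and the lossy max problem remain open.

## References

[1] J. Ren, B. D. Boyle, G. Ku, S. Weber, and J. M. Walsh, "Overhead performance tradeoffs—A resource allocation perspective," arXiv:1408.3661.

[2] A. H. Kaspi, "Two-way source coding with a fidelity criterion," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[3] N. Ma, P. Ishwar, and P. Gupta, "Information-theoretic bounds for multiround function computation in collocated networks," arXiv:0901.2356.

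[4] N. Ma and P. Ishwar, "Infinite-message interactive function computation in collocated networks," arXiv:1001.1763.

[5] S. Torabi, J. Ren, and J. M. Walsh, "Practical interactive scheme for extremum computation in distributed networks," *ISIT*, 2016.

[6] S. Torabi and J. M. Walsh, "Distributed lossy interactive function computation," *Allerton*, 2016.

[7] B. D. Boyle, J. Ren, J. M. Walsh, and S. Weber, "Interactive scalar quantization for distributed resource allocation," arXiv:1505.04202.

[8] A. Bletsas, A. Khisti, D. P. Reed, and A. Lippman, "A simple cooperative diversity method based on network path selection," *IEEE J. Sel. Areas Commun.*, vol. 24, 2006.

[9] V. Shah, N. B. Mehta, and R. Yim, "Optimal timer based selection schemes," arXiv:0909.1241.

[10] X. Qin and R. Berry, "Opportunistic splitting algorithms for wireless networks," *INFOCOM*, 2004.

[11] V. Ramaiyan, "An information theoretic point of view to contention resolution," arXiv:1307.8230.

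[12] V. A. Vaishampayan, "Towards a converse for the nearest lattice point problem," arXiv:1711.04714.

[13] M. Braverman, A. Garg, D. Pankratov, and O. Weinstein, "From information to exact communication," *STOC*, 2013.

[14] Y. Filmus, H. Hatami, Y. Li, and S. You, "Information complexity of the AND function in the two-party and multiparty settings," arXiv:1703.07833.

[15] M. Braverman and R. Oshman, "On information complexity in the broadcast model," *PODC*, 2015.

[16] M. Braverman and J. Schneider, "Information complexity is computable," *ICALP*, 2016.

[17] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," arXiv:1701.02827.

[18] J. Durbin and A. Stuart, "Inversions and rank correlation coefficients," *J. Roy. Statist. Soc. B*, vol. 13, 1951.

## Appendix: Proofs

### A. Proof of Lemma 5

Call a rank *top* if it is at most $M$, and *bulk* otherwise. Divide $[0,M]$ into $\varepsilon^{-4}$ *cells* of length $\varepsilon$.

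**Step 1: Exposure.** User $i$ becomes *exposed* the first time $Q_i[0,M]\ge\theta$. Initially $Q_i[0,M]=M/N<\theta$.

We may assume equality at exposure. Suppose sending a 1 would overshoot. The user first says "maybe" if its bit is 1, and also with probability $x$ if its bit is 0, and then sends the bit. Some $x$ makes the posterior after "maybe" exactly $\theta$. Apply this change from the root downward. The extra messages depend only on the old transcript and independent noise, so the information and the winner are unchanged.

Let $q_k$ be the posterior of the $k$th exposed user at its exposure, restricted to $[0,M]$. It has mass $\theta$. At any node, let $\beta$ be the sum of the posteriors of the unexposed users.

For a cell $a$, the quantity $\beta(a)+\sum_kq_k(a)$, summed over the exposures so far, is a sum of $N$ stopped martingales with values in $[0,\theta]$. They are orthogonal, since each message changes only one posterior. The sum therefore has mean $\varepsilon$ and variance at most $\theta\varepsilon$.

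Call a node *good* if
$$
\Big|\beta(a)+\sum_kq_k(a)-\varepsilon\Big|\le\varepsilon^5\quad\text{for every cell }a\tag{8}
$$
holds there and at all its ancestors. By the maximal inequality, $\Pi$ is bad with probability at most $\varepsilon^{-4}\theta\varepsilon/\varepsilon^{10}=\varepsilon$.

Let $\mathcal S$ consist of $J$ and the exposed users. Each user is exposed with probability at most $M/(N\theta)$, so $\mathbb E|\mathcal S|\le1+M/\theta$. For $\psi_+=(\psi-19\ln(1/\varepsilon))^+$, this gives
$$
\mathbb E|\mathcal S|\cdot\ln\int e^{\psi_+}dP\le\varepsilon.\tag{9}
$$
Let $\kappa$ be the probability that some exposed user other than $J$ is top. By (3), (9) and the Donsker–Varadhan inequality,
$$
I(\mathbf U;\Pi)\ge\mathbb E\sum_{j\in\mathcal S}\psi_+(U_j)-\varepsilon\ge\mathbb E\psi(U_J)+\kappa L-O(\ln L).
$$
The hypothesis now yields $\kappa=O(\ln L/L)$.

**Step 2: A leader inside the protocol.** Drive the protocol by coins $\xi_1,\xi_2,\dots$ as follows. The $k$th exposed user redraws its rank from its posterior, conditioned to be top if $\xi_k=1$ and bulk if $\xi_k=0$. Given the transcript and the coins used so far, the current ranks are independent, with their posteriors conditioned in this way. Hence i.i.d. Bernoulli$(\theta)$ coins reproduce the true joint law of the transcript and the final ranks.

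Take such coins, and let $K_1<K_2$ be the positions of the first two ones. Couple three runs:

* $\Omega_0$ uses only zeros and is independent of the coins.
* $\Omega_1$ copies $\Omega_0$ until exposure $K_1$ and uses a one there. It continues with zeros and fresh randomness.
* $\Omega_2$ copies $\Omega_1$ until exposure $K_2$. From there it uses the true coins and fresh randomness.

If the named exposure never occurs, the whole run is copied. Thus $\Omega_2$ is a true run, and $\Pi,\mathbf U,J,\mathcal S$ refer to it.

For a transcript $\pi$ with $n(\pi)$ exposures, let $\tau(\pi)$ be the index of the winner's exposure, provided it exists and at most $\delta/\theta$ exposures follow it. Otherwise put $\tau(\pi)=n(\pi)+1$. Let $\pi_0,\pi_1$ be the transcripts of $\Omega_0,\Omega_1$. There are two cases.

1. If $K_1\le\min(\tau(\pi_0),n(\pi_0))$, put $K=K_1$ and $\pi=\pi_1$. The leader is the $K$th exposed user, and $\tilde U$ is its rank in $\Omega_1$.
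2. Otherwise put $K=\tau(\pi_0)$ and $\pi=\pi_0$. The leader is the winner of $\Omega_0$, and $\tilde U$ is its rank there.

Put $\lambda=(K,\pi)$ and $r=(n(\pi)-K)^+$. The label $\lambda$ deliberately omits which case occurred. Let $\mathcal C$ be the event that one of $\xi_{K+1},\dots,\xi_{K+r}$ equals 1. These coins have not been used in defining the leader. So, given $\lambda$, $\tilde U$ and the case, $\mathcal C$ has probability
$$\rho_\lambda=1-(1-\theta)^r.$$

In the true run, the leader belongs to $\mathcal S$ and has rank $\tilde U$. On $\mathcal C$, another exposed user is top. Off $\mathcal C$, no other exposed user is top, and $\Pi=\pi$.

In Case 1, $\mathcal C$ requires two exposed top users, so $\mathbb P(\text{Case 1},\mathcal C)\le\kappa$. In Case 2, $\rho_\lambda\le\delta$. Thus $\mathbb P(\mathcal C)\le\kappa+\delta$.

Let $\mathcal G=\mathcal C^c\cap\{K=\tau(\pi)\}$. On $\mathcal G$ the leader is $J$ and $\lambda=(\tau(\Pi),\Pi)$. On $\mathcal C^c\setminus\mathcal G$ we are in Case 1, and either the leader is not $J$ or $\theta r>\delta$. The former has probability at most $\kappa$. The latter forces $\rho_\lambda\ge\delta/2$, so it has probability at most $2\kappa/\delta$. Therefore
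$$
\mathbb P(\mathcal G^c)=O(\delta\ln L).\tag{10}
$$

**Step 3: Smoothing.** Let $\mathcal I_0=[0,M]$ and $\mathcal I_j=(M(1+\varepsilon)^{j-1},M(1+\varepsilon)^j]$. If $\tilde U$ is top, draw $\hat U$ uniformly from its cell. If $\tilde U\in\mathcal I_j$ with $j\ge1$, draw $\hat U$ uniformly from $\mathcal I_{j-1}$.

This kernel maps $P$ to a measure at most $(1+\varepsilon)P$. By data processing, it increases divergence from $P$ by at most $\varepsilon$. Every output law is at most $(M/\varepsilon)e^\psi P$, and $\psi(\hat U)\le\psi(\tilde U)+2\varepsilon$. A bulk input gives $\hat U\le\tilde U$ and an output density at most $1/(\varepsilon M)=\varepsilon^2$.

**Step 4: The race.** Let $\nu_k$ record $k$ and the node of the $k$th exposure in $\Omega_0$, using the leaf for $k=n(\pi_0)+1$. The node $\nu_K$ lies on both $\pi$ and $\Pi$. Put
$$y_k=\mathbb P(K=k\mid\nu_k,\ K\ge k).$$
The public variable $W$ is a path of nodes. It starts with the law of $\nu_1$, has transitions $\mathbb P(\nu_{k+1}\mid\nu_k,\ K>k)$, and ends when $y_k=1$.

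Along this path, divide time into consecutive slots of lengths $-(1-3\varepsilon)\ln(1-y_k)$. At a time in slot $k$, draw $(\lambda,\hat U)$ from its law given $\nu_k$ and $K=k$. At an independent exponential time $\tilde T$ with mean $1-3\varepsilon$, this draw has exactly the law from Steps 2 and 3. We couple the two constructions so that their values of $(\lambda,\hat U)$ agree.

Let $A_t(u)$ be the density of $\hat U$ at $u$, integrated over times in $[0,t]$. For $t\le L$ in slot $k$ and $u$ in cell $a$, we claim
$$
0\le A_t(u)-\frac{1-3\varepsilon}{\varepsilon}\sum_{l<k}q_l(a)\le\varepsilon,\tag{11}
$$
and that $A_t(u)\le\varepsilon$ for $u>M$.

In an exposure slot $l$, top inputs arise only from Case 1 and contribute density $q_l(a)/(\varepsilon y_l)$. In a leaf slot they contribute at most $\theta/\varepsilon$, since the winner of $\Omega_0$ is either bulk or unexposed. Using $1\le z/(1-e^{-z})\le1+z$, their accumulated contribution exceeds the main term in (11) by an amount in $[0,(1+L)\theta/\varepsilon]$. Bulk inputs add at most $L\varepsilon^2$. This proves the claim.

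Let $t_W$ be the smaller of $L$ and the start of the first slot whose node is bad. By (8) and (11), $A_{t_W}\le1$. Now take $T$ uniform on $[0,N]$.

* If $T\le t_W$, draw $(\lambda,U)$ as $(\lambda,\hat U)$ above, and choose $V$ so that $\gamma_T(V)=\rho_\lambda$.
* If $T>t_W$, draw $U$ with density $(1-A_{t_W})/(N-t_W)$, and set $V=N$.

Then $U$ is uniform given $W$, so this is a race. It has $S_t=1-A_t$ for $t\le t_W$.

The laws of $T_B$ and $\tilde T$ are within $O(\varepsilon)$ in total variation. Also $\mathbb P(\tilde T>t_W)\le e^{-L}+\varepsilon$, since $\nu_K$ lies on $\Pi$. The integrands of both terms in (5) are $O(L)$. We may therefore compute in the coupling, with $t=\tilde T\le t_W$, at an error of $O(\varepsilon)$ in probabilities and $O(\varepsilon L)$ in cost.

In particular, $\rho\le\mathbb P(\mathcal C)+O(\varepsilon)$, as required. Moreover, $\tilde U>M$ occurs only in Case 2, so
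$$(1-\delta)\,\mathbb P(\tilde U>M)\le\mathbb P(\tilde U>M,\ \mathcal C^c)\le\mathbb P(U_J>M).$$
This proves (7).

**Step 5: The profile.** Let $\mathcal E'$ be the profile of the race, and let $u\le M$ be a multiple of $\varepsilon$. If $\pi$ is good, (8) and (11) give
$$\int_0^uS_t\le\beta[0,u]+\theta r+O(\varepsilon L),$$
with $\beta$ evaluated at the leaf $\pi$. We also have $1-\gamma_t(u)\ge\exp(-\int_0^uS_t)-\varepsilon$ and $e^{-\theta r}\ge1-\rho_\lambda$. Hence
$$(\gamma_t(u)-\rho_\lambda)^+\le(1-\rho_\lambda)(1-e^{-\beta[0,u]})+O(\varepsilon L).$$
For bad $\pi$, bound the left side by $1-\rho_\lambda$. Such transcripts contribute at most $\mathbb P(\Pi\text{ bad})\le\varepsilon$.

On $\mathcal C^c\cap\{\hat U>u\}$, every exposed user in the true run has rank above $u$. So (4) gives
$$
\mathcal E'(u)\le\mathbb E\big[\mathbf 1\{\text{all exposed ranks exceed }u\}(1-e^{-\beta[0,u]})\big]+O(\varepsilon L).
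$$
Given $\Pi$ and the exposed ranks, some unexposed rank is at most $u$ with probability at least $1-e^{-\beta[0,u]}$. The protocol then errs at $u$, unless its winner is unexposed and top. That exception has probability at most $\theta$. Thus $\mathcal E'(u)\le\mathcal E(u)+O(\varepsilon L)$. The Lipschitz property extends this to all $u\le M$.

For $u>M$, only Case 2 contributes, and
$$\mathcal E'(u)\le\mathbb P(\tilde U>u,\ \mathcal C^c)+O(\varepsilon)\le\mathbb P(U_J>u)+O(\varepsilon)\le\mathcal E(u)+O(\varepsilon).$$

**Step 6: The users outside $\mathcal S$ pay for the silent term.** Let $\chi(A)=\varphi(1-A)$, so that $\chi'(A)=-\ln(1-A)$. Treating $A\le\frac12$ and $A>\frac12$ separately gives
$$\chi(A)-\chi((A-d)^+)\le2Ad\ln(e/d),\qquad A,d\in[0,1].$$
Take $d=2\varepsilon$. By (6) and $\int A_t=t\le L$,
$$
(N-1)\mathsf D(b_t\|P)\le\int_0^M\chi((A_t-2\varepsilon)^+)\,du+O(\varepsilon L^2).
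$$

Suppose $\Pi$ is good, so that $|\mathcal S|\le2M/\theta$. Let $x_a$ be the average of $dQ_j/dP$ over the cell $a$ and the users $j\notin\mathcal S$. By (8) and (11), $x_a\le1-A_t(u)+2\varepsilon$ for $u\in a$. Since $\mathsf D(Q\|P)=\int\varphi(dQ/dP)\,dP$, convexity gives
$$
\sum_{j\notin\mathcal S}\mathsf D(Q_j\|P)\ge(1-\varepsilon)\sum_a\varepsilon\,\varphi(x_a)\ge(1-\varepsilon)\int_0^M\chi((A_t-2\varepsilon)^+)\,du.
$$
Bad transcripts contribute $O(\varepsilon L)$ to the silent term. So that term is at most
$$\mathbb E\sum_{j\notin\mathcal S}\mathsf D(Q_j\|P)+O(\varepsilon L^2).\tag{12}$$

**Step 7: The users in $\mathcal S$ pay for the rest.** The label $\lambda$ determines $K$ and $\nu_K$. The leader's law given $(W,T_B,\lambda)$ is therefore $P_{\hat U|\lambda}$. By convexity, the leader term is at most $\mathbb E\,\mathsf D(P_{\hat U|\lambda}\|P)+O(\varepsilon L)$.

Given $\lambda$, the event $\mathcal G$ is independent of $\tilde U$. On $\mathcal G$ we thus have $P_{\tilde U|\lambda}=P_{U_J|\Pi,\mathcal G}$. Use the data-processing bound of Step 3 on $\mathcal G$, and its density bound on $\mathcal G^c$. By (10), the leader term plus $\rho L$ is at most
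$$
\mathbb E\big[\mathbf 1_{\mathcal G}\,\mathsf D(P_{U_J|\Pi,\mathcal G}\|P)\big]+\mathbb E\big[\mathbf 1_{\mathcal G^c}(\psi(\tilde U)+L\mathbf 1_{\mathcal C})\big]+O(\delta\ln^2L).\tag{13}
$$

On the other side, $\sum_{j\in\mathcal S}\mathsf D(Q_j\|P)$ is the divergence of the joint posterior of $(U_j)_{j\in\mathcal S}$ from $P^{\otimes\mathcal S}$. Conditioning also on $\mathbf 1_{\mathcal G}$ raises its mean by at most $h_2(\mathbb P(\mathcal G^c))$. On $\mathcal G$, keep only coordinate $J$. On $\mathcal G^c$, apply the Donsker–Varadhan inequality and (9). This gives
$$
\begin{aligned}
\mathbb E\sum_{j\in\mathcal S}\mathsf D(Q_j\|P)\ge{}&\mathbb E\big[\mathbf 1_{\mathcal G}\,\mathsf D(P_{U_J|\Pi,\mathcal G}\|P)\big]+\mathbb E\Big[\mathbf 1_{\mathcal G^c}\sum_{j\in\mathcal S}\psi_+(U_j)\Big]\\
&-h_2(\mathbb P(\mathcal G^c))-\varepsilon.
\end{aligned}
$$
The set $\mathcal S$ contains the leader and, on $\mathcal C$, a different user who is top. So the inner sum is at least $\psi(\tilde U)+L\mathbf 1_{\mathcal C}-O(\ln L)$. By (10), expression (13) is at most $\mathbb E\sum_{j\in\mathcal S}\mathsf D(Q_j\|P)+O(\delta\ln^2L)$. Adding (12) and using (3) proves the cost bound. ∎

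### B. Converse of Theorem 4

Consider protocols with $\mathbb E(U_J-U_*)=\int\mathcal E\,du\le\Delta\to0$. We treat the ranges $\Delta\gg L^{-2}$ and $\Delta\ll L^{-2}$. The second also covers lossless selection from any source without atoms. Indeed, $g$ is then strictly decreasing, so for fixed $N$, (2) and the Lipschitz property force $\int\mathcal E\,du\to0$ as $D\to0$.

It suffices to bound the cost of the races supplied by Theorem 3. Write $(U,T,V)$ for the leader's variables, and put
$$\sigma=\sqrt\Delta+\rho+1/L\to0.$$
By (7) and Markov's inequality, $\mathbb P(U>M)=O(\varepsilon)$.

**Step 1: The rank is close to the timer.** The two smallest ranks are within $\sigma$ with probability at most $\sigma$. Hence
$$\mathbb E\gamma_T(U)=\mathbb P(U\ne U_*)\le\sigma+\rho+\Delta/\sigma\le2\sigma.$$
Since $S_t\le1$, we have $\gamma_t(u)\ge1-w(u)/w(t)$, and so $\gamma_t(u)\ge(w(t)-w(u))^+$. Also $\mathbb Ew(U)\le\mathbb Ew(U_*)=\mathbb Ew(T)$. Together these give $\mathbb E|w(U)-w(T)|\le4\sigma$.

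As $(-\ln w)'\ge\frac12$, we have $\min(|U-T|,1)\le3|w(U)-w(T)|/w(T)$. Therefore
$$
\ln\Big(1+\frac{|U-T|}\sigma\Big)\le\ln\Big(1+\frac{3|w(U)-w(T)|}\sigma\Big)+\ln\frac{1+T}{w(T)}+\ln(1+U).\tag{14}
$$
The first two terms on the right are uniformly integrable. So is the third: without a challenge $U$ is the winner's rank, which has bounded mean, and challenges contribute at most $\rho\ln(1+M)+O(\varepsilon L)=o(1)$. Thus the left side of (14) is uniformly integrable.

Both $\gamma_T(U)$ and $U-T$ tend to zero in probability, so $\int_0^TS_T$ does too. By convexity,
$$
(N-1)\mathsf D(b_t\|P)\ge\frac{N-1}N\,t\,\varphi\Big(\frac{N\int_0^tS_t}{(N-t)t}\Big).
$$
Since $\varphi(0)=1$ and $T$ converges in law to a unit exponential, Fatou's lemma shows that the silent term is at least $1-o(1)$. Hence
$$
I+\rho L\ge L+1-h(U\mid\Lambda)+\rho L-o(1).\tag{15}
$$

**Step 2: Restriction to typical users.** Fix $m\ge1$ and let
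$$\mathcal A=\{T\le m,\ |U-T|\le m\sigma\}.$$
In the range $\Delta\ll L^{-2}$, also fix $\zeta>0$ and add to $\mathcal A$ the condition $U\le V^+$, where
$$V^+=\zeta\sigma+\max\{u\le N:\gamma_T(u)\le\gamma_T(V)+\zeta\sigma\}.$$
In that range, (4) gives $\mathbb P(U>V^+)\le\Delta/(\zeta\sigma)^2\to0$.

Write $o_m$ for a quantity that vanishes when first $N\to\infty$ and then $m\to\infty$. By Step 1, $\mathbb P(\mathcal A^c)=o_m$.

Given $W$, let $\mu$ be $N$ times the single-user law restricted to $\mathcal A$. The leader's law on $\mathcal A$ is $w(t)\,d\mu$. Integrals below are also averaged over $W$. Put
$$F(u)=\mu\{U\le u\},\qquad G(t)=\mu\{T\le t\}.$$
Both functions are 1-Lipschitz. Under $\mu$, both $F(U)$ and $G(T)$ are distributed as Lebesgue measure on the same interval.

For $t\le m$ and $y\le t+m\sigma$,
$$
\mu\{T>t,\ U\le y\}\le\min\{2m\sigma,\ (1+o(1))\gamma_t(y)\}.\tag{16}
$$
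The first bound holds because these ranks lie within $m\sigma$ of $t$. The second follows from the first and $\gamma_t(y)\ge1-\exp(-\frac{N-1}N\int_0^yS_t)$.

On $\mathcal A$, changing variables from $U$ to $F(U)$ loses entropy
$$\mathbb E[-\ln F'(U);\mathcal A]\le(1+o(1))\int w(1-F')\,du=o_m.$$
Here we used $-x\ln x\le1-x$, $\int w=1$, and $w(U)/w(T)\to1$ uniformly on $\mathcal A$. On $\mathcal A^c$, bound the entropy by cross-entropy against the density $\frac1{2\sigma}(1+|u-T|/\sigma)^{-2}$ and use uniform integrability. We obtain
$$
h(U\mid\Lambda)-\ln\sigma\le\mathbb P(\mathcal A)\big[h(F(U)\mid\Lambda,\mathcal A)-\ln\sigma\big]+o_m.\tag{17}
$$

**Step 3: The range $\Delta\gg L^{-2}$.** We use a weighted form of the identity between inversions and squared rank differences [18]. Let $Z=G(T)-F(U)$. At a point $(u,t)$,
$$Z=\mu\{T<t,\ U>u\}-\mu\{T>t,\ U<u\},$$
so $|Z|\le2m\sigma$ on $\mathcal A$. By (16),
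$$
\begin{aligned}
\Delta+2m\sigma\rho&\ge\mathbb E\min(U-U_*,2m\sigma)=\mathbb E\int_{U-2m\sigma}^U\gamma_T(y)\,dy\\
&\ge(1-o(1))\iint_{t<t',\,u'<u}w(t)(u-u')\,d\mu\,d\mu'\\
&\ge(1-o(1))\iint_{t<t',\,u'<u}(e^{-u'}-e^{-u})\,d\mu\,d\mu'\\
&=(1-o(1))\int e^{-u}Z\,d\mu.
\end{aligned}
$$

Let $\Psi$ be a primitive of $\exp(-F^{-1})$, using the generalized inverse. Because $F$ is 1-Lipschitz,
$$\Psi(G(t))-\Psi(F(u))\le e^{-u}(1-e^{-Z})$$
for either sign of $Z$. The left side has $\mu$-integral zero. Therefore
$$
\int e^{-u}Z\,d\mu\ge\int e^{-u}(Z-1+e^{-Z})\,d\mu\ge(\tfrac12-o(1))\,\mathbb E[Z^2;\mathcal A].
$$

Insert the Gaussian maximum-entropy bound into (17). Since $\sigma\le2\sqrt\Delta+\rho$ eventually, we have $\Delta+2m\sigma\rho\ge\sigma^2/5$. The factor $\mathbb P(\mathcal A)$ can thus be removed at cost $o_m$, which gives
$$
h(U\mid\Lambda)\le\tfrac12\ln\big(4\pi e(\Delta+2m\sigma\rho)\big)+o_m\le\tfrac12\ln(4\pi e\Delta)+\frac{2m\rho}{\sqrt\Delta}+o_m.
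$$
For fixed $m$, eventually $2m/\sqrt\Delta\le L$. So (15) is at least $L+1-\frac12\ln(4\pi e\Delta)-o_m$, which is the middle line of (1).

**Step 4: The range $\Delta\ll L^{-2}$.** Let $v=\min(V^+,T+m\sigma)$. This is a function of $\Lambda$, and $U\le v$ on $\mathcal A$. By (16), on $\mathcal A$ and with $t=T$,
$$
F(v)-G(t)\le\zeta\sigma+\mu\{T>t,\ U\le v-\zeta\sigma\}\le(1+o(1))(\gamma_t(V)+2\zeta\sigma).
$$
Under $\mu$, the variables $G(T)$ and $F(U)$ have the same distribution, and $G(T)$ is ordered oppositely to $w(T)$. The rearrangement inequality gives $\mathbb E[G(T)-F(U);\mathcal A]\le0$. Hence
$$\mathbb E[F(v)-F(U);\mathcal A]\le(1+o(1))(\rho+2\zeta\sigma).$$

The variable $F(v)-F(U)$ is nonnegative on $\mathcal A$, so the exponential maximum-entropy bound applies in (17). As $(\rho+2\zeta\sigma)/\sigma\ge2\zeta$, the factor $\mathbb P(\mathcal A)$ can again be removed:
$$h(U\mid\Lambda)\le\ln\big(e(\rho+2\zeta\sigma)\big)+o_m.$$

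Put $x=\rho+4\zeta/L$. Eventually $\sigma\le\rho+2/L$, so $\rho+2\zeta\sigma\le(1+2\zeta)x$. Since $Lx-\ln(ex)\ge\ln L$ for every $x>0$, (15) yields
$$I+\rho L\ge L+\ln L+1-6\zeta-o_m.$$
Let $N\to\infty$, then $m\to\infty$, and finally $\zeta\downarrow0$. ∎
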